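\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of Existence and Uniqueness for Anticipating
Linear Equations Driven by a L\'evy Process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
\noindent
Le\'on, M\'arquez-Carreras and Vives proved that a linear stochastic
differential equation driven by a L\'evy process, with anticipating data, has a
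unique integrable solution given by an explicit formula. We give a short proof
of their theorem. Once the jumps are frozen, they act as a forcing term in a
Skorohod equation on Wiener space. Buckdahn's Girsanov transformations induce
isometries of $L^1$, which solve that equation by variation of constants.
Existence then follows by substitution, and uniqueness by Gronwall's lemma in
$L^1$. No approximating equation is needed.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the well-posedness of the linear equation
\begin{equation}\label{main}
X_t=X_0+\int_0^t b_sX_s\,ds+\int_0^t a_sX_s\,\delta W_s
+\int_0^t\!\int_{\R_0}v_{s-}(y)X_{s-}\,d\tilde N(s,y),\quad 0\le t\le T.
\end{equation}
In it, $W$ is a Wiener process, $N$ is an independent Poisson random measure
with intensity $ds\,\nu(dy)$, and $\tilde N$ is the compensated measure. The
data $X_0,a,b,v$ may depend on the whole paths of $W$ and $N$. We integrate
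against $W$ in the sense of Skorohod, and against $\tilde N$ path by path.

For adapted data, (\ref{main}) is solved by a stochastic exponential
\cite{Pr}. For anticipating data the usual $L^2$ iteration does not close,
since the norm of a Skorohod integral involves the derivative of its integrand.
Buckdahn \cite{B1,B2} overcame this on Wiener space ($v\equiv0$) by means of a
flow of anticipative Girsanov transformations. Jien and Ma \cite{JM} carried
his method over to fractional Brownian motion. Anticipating equations on Poisson
space were studied by Picard \cite{Pi} and Privault \cite{Pv}, among others.

The theorem for (\ref{main}) is due to Le\'on, M\'arquez-Carreras and Vives
\cite[Theorem 5.1]{LMV}, and theirs is the only earlier proof we know of. They
remove the jumps smaller than $\varepsilon$, solve the resulting equation
between consecutive jumps, and let $\varepsilon\to0$. For uniqueness they also
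approximate $a$, and with it the flow, by smooth coefficients.

We avoid both approximations. Under the hypotheses of the theorem, for a fixed
realization of $N$, the drift and the jumps together form a term
$\int_0^t f_s\,\mu(ds)$, where $\mu$ is a finite measure that does not depend on
$W$. We treat $f$ as given and show that
\[
Y_t=\zeta+\int_0^t a_sY_s\,\delta W_s+\int_0^t f_s\,\mu(ds)
\quad\Longleftrightarrow\quad
U_t^{-1}Y_t=\zeta+\int_0^t U_s^{-1}f_s\,\mu(ds),
\]
where the $U_t$ are isometries of $L^1$ built from the flow. One implication is
an integration by parts. The other is a short averaging argument that uses the
exact flow. In particular the Skorohod term does not appear in the $L^1$
estimate of $Y$, so Gronwall's lemma applies.

Several ingredients come from earlier work. The flow, its density and the idea
of testing the equation against functionals composed with the flow are
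Buckdahn's. We quote his Girsanov theorem, which is needed even to write down the
solution, but not his existence and uniqueness theorem. Variation of constants
and uniqueness by duality are the classical methods of Duhamel and Holmgren. The
reduction to a pathwise exponential also ends the uniqueness proof in
\cite{LMV}. Our proof that the density is continuous follows the plan of the
appendix of \cite{LMV}; it is shorter because we use the boundedness assumptions
of the main theorem. No result of \cite{LMV} is assumed.

Section 2 contains the preliminaries. Section 3 introduces the hypotheses and
the candidate solution. We solve the equation with a forcing term in Section 4,
and equation (\ref{main}) in Section 5. The continuity of the density is proved
in the Appendix.

\section{Preliminaries}

We fix $T>0$ and a L\'evy measure $\nu$ on $\R_0=\R\setminus\{0\}$. Lebesgue
measure on $[0,T]$ is denoted by $\ell$, and $\int_0^t$ means $\int_{(0,t]}$. We
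write $|\cdot|_2$ for the norm of $L^2([0,T])$ or $L^2([0,T]^2)$, and
$\|\cdot\|_p$ for the $L^p$ norm of a random variable. The constant $C$ may
change from line to line.

\subsection{Canonical L\'evy space}

We work on the space $(\Omega,P)=(\Omega_W\times\Omega_N,P_W\otimes P_N)$ of
\cite{SUV}, with points $\omega=(\omega',\omega'')$. The first factor is Wiener
space, and $W$ is its coordinate process. The measure $N$ is a function of
$\omega''$. Almost surely, its atoms $(\tau_i,y_i)$ have distinct times
$\tau_i\in(0,T)$. To \emph{freeze} $\omega''$ means to fix it and work on
$\Omega_W$, with expectation $\E_W$. The Cameron--Martin space $CM$ consists of
the paths $h=\int_0^\cdot\dot h_s\,ds$ with $|h|_{CM}:=|\dot h|_2<\infty$.

\subsection{Elements of Malliavin calculus}

Let $\cS$ be the class of functionals $f(W_{t_1},\dots,W_{t_n})$ with
$f\in C_b^\infty(\R^n)$. Let $D$ be the Malliavin derivative with respect to
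$W$, and $\D_{k,2}$ the usual Sobolev spaces \cite{Nu}. For $k=1,2$, the space
$\D_{k,\infty}$ consists of those $F\in\D_{k,2}$ for which $F$ and $|D^jF|_2$,
$1\le j\le k$, are bounded. Our test functionals will belong to
\[
\cG=\{F\in\D_{1,\infty}:DF\in L^\infty(\Omega_W\times[0,T])\}\supset\cS .
\]
The spaces $\D_{k,\infty}(\Omega)$ are defined in the same way from
$L^2(\Omega_N)$-valued functionals, with essential suprema over all of $\Omega$.
For almost every $\omega''$, the section of an element of
$\D_{k,\infty}(\Omega)$ lies in $\D_{k,\infty}$ and obeys the same bounds.
Indeed, a subsequence of its smooth approximations converges in $\D_{k,2}$ for
almost every $\omega''$.

For $u\in L^1(\Omega\times[0,T])$ and $\Theta\in L^1(\Omega)$, the notation
$\Theta=\int_0^Tu_s\,\delta W_s$ means that
\begin{equation}\label{dual}
\E[HG\,\Theta]=\E\Big[H\int_0^Tu_sD_sG\,ds\Big],\qquad
G\in\cS,\ H\in L^\infty(\Omega_N).
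\end{equation}
This extends the $L^2$ Skorohod integral to integrable processes. It is the
sense in which the equation is verified in \cite{LMV} (see formula (4.2) there),
where, as here, the solution is only shown to be integrable.

The next lemma gathers standard facts on Wiener space; compare \cite{B1,ES}.

\begin{lemma}\label{approx}
Let $F\in\D_{1,\infty}$.
\begin{itemize}
\item[(a)] There are $F_n\in\cS$ converging to $F$ in $\D_{1,2}$ such that the
essential suprema of $|F_n|$, $|DF_n|_2$ and $|DF_n|$ are at most those of
$|F|$, $|DF|_2$ and $|DF|$.
\item[(b)] $F$ has a version, bounded by $\|F\|_\infty$, such that
\[
|F(\omega'+h)-F(\omega')|\le\|\,|DF|_2\|_\infty\,|h|_{CM}
\quad\text{for all }\omega'\in\Omega_W,\ h\in CM .
\]
If $F$ depends measurably on a parameter, so does this version.
\item[(c)] There is a countable set $\cC\subset\cS$ with the following property.
If $u$ and $\Theta$ are integrable and $\E_W[G\Theta]=\E_W\int_0^Tu_sD_sG\,ds$
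for all $G\in\cC$, then the same holds for all $G\in\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal F_n$ be generated by the values of $W$ on the grid of step
$2^{-n}T$, and let $\pi_n$ be the averaging in time over the cells of this grid.
With $Q$ the Ornstein--Uhlenbeck semigroup, put
$F_n=Q_{1/n}\E_W[F|\mathcal F_n]$. Mehler's formula shows that $F_n\in\cS$, and
$DF_n=e^{-1/n}Q_{1/n}\E_W[\pi_nDF|\mathcal F_n]$. The operators involved are
averages and converge strongly to the identity in $L^2$.

(b) Every $F_n$ satisfies both bounds everywhere. Take $\limsup_kF_{n_k}$, where
$n_k$ is the first $n$ with $\|F_n-F\|_2\le2^{-k}$.

(c) By (a) and dominated convergence, it suffices to have the identity for
functionals $f(W_{t_1},\dots,W_{t_n})$ with the $t_j$ on a dyadic grid. A cutoff
reduces this to $f\in C_c^\infty(\R^n)$, and that space is separable in the
$C^1$ norm.
\end{proof}

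\subsection{Anticipative Girsanov transformations}\label{sec:gir}

In this subsection $\omega''$ is frozen. We assume that $a_r\in\D_{1,\infty}$,
with $|a_r|\le K$ and $|D_\theta a_r|\le K$, and we use the versions from Lemma
\ref{approx}(b). By Picard iteration, the equations
\[
T_t\omega'=\omega'+\int_0^{t\wedge\cdot}a_r(T_r\omega')\,dr,\qquad
A_{s,t}\omega'=\omega'-\int_{s\wedge\cdot}^{t\wedge\cdot}a_r(A_{r,t}\omega')\,dr
\quad(s\le t)
\]
have unique solutions for every $\omega'$, measurable in all variables including
$\omega''$. Uniqueness shows that $A_t:=A_{0,t}$ is the inverse of $T_t$ and that
$A_{s,t}=T_sA_t$. Put $u^t_r=\one_{\{r\le t\}}a_r(A_{r,t})$.

\begin{theorem}[Buckdahn \cite{B1,B2}]\label{gir}
The laws of $T_t$ and $A_{s,t}$ are absolutely continuous with respect to $P_W$,
and $u^t\in L^2([0,T];\D_{1,2})$. The random variable
\begin{equation}\label{L}
L_t=\exp\Big\{\int_0^tu^t_r\,\delta W_r-\frac12|u^t|_2^2
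-\int_0^t\!\int_r^t(D_\rho a_r)(A_{r,t})\,D_ru^t_\rho\,d\rho\,dr\Big\}
\end{equation}
satisfies $\E_W[F(A_t)L_t]=\E_W[F]$ for every bounded measurable $F$.
\end{theorem}

Define $U_t\zeta=L_t\,\zeta(A_t)$. By Theorem \ref{gir}, $U_t$ is an isometry of
$L^1(\Omega_W)$ onto itself, with inverse $U_t^{-1}\zeta=(\zeta/L_t)(T_t)$, and
\begin{equation}\label{adj}
\E_W[G\,U_t\zeta]=\E_W[G(T_t)\,\zeta],\qquad G\in L^\infty(\Omega_W).
\end{equation}

\begin{lemma}\label{flow}
There is a constant $C=C(K,T)$ such that:
\begin{itemize}
\item[(a)] $|A_{r,t}\omega'-A_{r,s}\omega'|_{CM}^2\le C(t-s)$ for all $\omega'$
and $r\le s\le t$.
\item[(b)] $|D_\theta u^t_r|\le C$. For $F\in\cS$ we have $F(A_t)\in\cG$, and
$D[F(A_t)]$ is bounded uniformly in $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Call the left side $d(r)$. Since $a_\rho$ has Lipschitz constant $K\sqrt T$,
\[
d(r)=\int_r^t|u^t_\rho-u^s_\rho|^2d\rho\le K^2(t-s)+K^2T\int_r^sd(\rho)\,d\rho,
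\]
and Gronwall's lemma applies.

(b) For $F\in\cS$ the ordinary chain rule gives
\begin{equation}\label{chain}
D_\theta[F(A_{r,t})]=(D_\theta F)(A_{r,t})
-\int_r^t(D_\rho F)(A_{r,t})\,D_\theta u^t_\rho\,d\rho .
\end{equation}
This extends to $F\in\D_{1,\infty}$ by Lemma \ref{approx}(a), the absolute
continuity of $A_{r,t}$ and the closedness of $D$. Taking $F=a_r$, we get
$|D_\theta u^t_r|\le K+K\int_r^t|D_\theta u^t_\rho|\,d\rho$, and so
$|D_\theta u^t_r|\le Ke^{KT}$. Now use (\ref{chain}) with $F\in\cS$ and $r=0$.
\end{proof}

The following result is proved in the Appendix.

\begin{proposition}\label{cont}
If also $a\in L^2([0,T];\D_{2,\infty})$, then $L$ has a continuous version.
\end{proposition}

From now on we assume this and use the continuous version. It can be taken
jointly measurable in $(t,\omega',\omega'')$. Indeed, it is determined by its
values at rational times, and $L_t$ is the density of the law of
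$(T_t\omega',\omega'')$ with respect to $P$.

\section{A process with jumps}

We keep the hypotheses of \cite[Theorem 5.1]{LMV} and their labels. The
boundedness assumptions of that theorem are collected in (B).

\begin{itemize}
\item[\bf(H1)] $X_0\in\D_{1,\infty}(\Omega)$. The processes $b$ and
$v_{\cdot-}(y)$, $y\in\R_0$, are in $L^1([0,T];\D_{1,\infty}(\Omega))$. For some
$p>2$,
$a\in L^2([0,T];\D_{2,\infty}(\Omega))\cap L^{2p}([0,T];\D_{1,\infty}(\Omega))$.
\item[\bf(H2)] $|v_{s-}(y,\omega)|\le g(y)$ for all $s,y,\omega$, where
$g\in L^1(\nu)\cap L^2(\nu)$ is positive and tends to $0$ at the origin.
\item[\bf(H4)] $\int_{\R_0}(e^{2g(y)}-1)\,\nu(dy)<\infty$.
\item[\bf(B)] $a$, $b$ and each $v_{\cdot-}(y)$ are in
$L^\infty(\Omega\times[0,T])$, and $Da\in L^\infty(\Omega\times[0,T]^2)$.
\end{itemize}

\begin{remark}
The pathwise integral evaluates $v$ at the atoms of $N$, which form a null set
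for $\ell\otimes\nu$. We read (H1) as applying there too: for almost every
$\omega''$, each $v_{\tau_i-}(y_i,\cdot,\omega'')$ is in $\D_{1,\infty}$. This is
how (H1) is used in \cite{LMV} (Step 1 of the proof of Theorem 4.1). The remark
at the end of Section 5 treats the case where this reading is not adopted.
\end{remark}

The candidate solution is
\begin{align}
X_t={}&X_0(A_t)\,L_t\,\exp\Big\{\int_0^tb_s(A_{s,t})\,ds
-\int_0^t\!\int_{\R_0}v_{s-}(y,A_{s,t})\,\nu(dy)\,ds\Big\}\nonumber\\
&\times\prod_{\tau_i\le t}\big[1+v_{\tau_i-}(y_i,A_{\tau_i,t})\big].\label{X}
\end{align}

Freeze $\omega''$ outside a null set. Then Subsection \ref{sec:gir} applies, and
$\sum_ig(y_i)<\infty$ because $g\in L^1(\nu)$. We take for $X_0$, $b_s$ and
$v_{s-}(y)$ the versions from Lemma \ref{approx}(b). This changes $X_t$ and the
terms of (\ref{main}) only on null sets. With $\epsilon_\tau$ the unit mass at
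$\tau$, define
\[
\mu=\ell+\sum_ig(y_i)\,\epsilon_{\tau_i},\qquad
c_s=\begin{cases}
v_{\tau_i-}(y_i)/g(y_i)&\text{if }s=\tau_i,\\[1mm]
b_s-\int_{\R_0}v_{s-}(y)\,\nu(dy)&\text{if $s$ is not a jump time.}
\end{cases}
\]
The measure $\mu$ is finite and does not depend on $\omega'$, and $c$ is bounded.
A path with left limits agrees with them outside a countable set. Hence equation
(\ref{main}), for an unknown process $Y$, reads
\begin{equation}\label{short}
Y_t=X_0+\int_0^ta_sY_s\,\delta W_s+\int_0^tc_sY_{s-}\,\mu(ds).
\end{equation}

Finally, let
\[
\xi_t=X_0\exp\Big\{\int_0^tc_s(T_s)\,ds\Big\}
\prod_{\tau_i\le t}\big[1+g(y_i)\,c_{\tau_i}(T_{\tau_i})\big],\qquad
\Pi_t=\prod_{\tau_i\le t}\big[1+g(y_i)\big].
\]
Up to the factor $X_0$, $\xi$ is the Dol\'eans-Dade exponential of a path of
finite variation \cite[Theorem II.37]{Pr}. Therefore
\begin{equation}\label{xi}
\xi_t=X_0+\int_0^tc_s(T_s)\,\xi_{s-}\,\mu(ds).
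\end{equation}

\begin{proposition}\label{cand}
The process $X$ has c\`adl\`ag paths, $X_t=U_t\xi_t$ and $X_{t-}=U_t\xi_{t-}$.
Moreover, $\E|X_t|$ is bounded in $t$ and $\E\int_0^T|X_{s-}|\,\mu(ds)<\infty$.
\end{proposition}

\begin{proof}
The identity $X_t=U_t\xi_t$ follows from $A_{s,t}=T_sA_t$. By Lemma
\ref{flow}(a), $t\mapsto A_{s,t}\omega'$ is continuous for the $CM$ distance. So
$X_0(A_t)$ and each $v_{\tau_i-}(y_i,A_{\tau_i,t})$, $t\ge\tau_i$, are continuous
in $t$. The exponent in (\ref{X}) is continuous by dominated convergence, and $L$
is continuous. The product converges uniformly in $t$, since
$\sum_ig(y_i)<\infty$. Thus $X$ is c\`adl\`ag, and $X_{t-}$ is obtained by
restricting the product to $\tau_i<t$. That is, $X_{t-}=U_t\xi_{t-}$.

Since $U_t$ is an isometry, $\E_W|X_t|\le C\Pi_t$ and
$\E_W|X_{t-}|\le C\Pi_{t-}$, with $C$ independent of $\omega''$. The sum
$\sum_ig(y_i)\Pi_{\tau_i-}$ telescopes to $\Pi_T-1$, so
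$\int_0^T\Pi_{s-}\,\mu(ds)\le(T+1)\Pi_T$. Finally,
$\E\,\Pi_T=\exp\{T\int g\,d\nu\}<\infty$ by the exponential formula for Poisson
measures.
\end{proof}

\section{Existence and uniqueness for the equation with a forcing term}

Throughout this section $\omega''$ is frozen. Let $\zeta\in L^1(\Omega_W)$ and
$f\in L^1(P_W\otimes\mu)$, and consider
\begin{equation}\label{forced}
Y_t=\zeta+\int_0^ta_sY_s\,\delta W_s+\int_0^tf_s\,\mu(ds).
\end{equation}
A process $Y\in L^1(\Omega_W\times[0,T])$ \emph{satisfies (\ref{forced}) at time
$t$} if $Y_t$ is integrable and
\begin{equation}\label{weak}
\E_W[GY_t]=\E_W[G\zeta]+\int_0^t\E_W[a_sY_sD_sG]\,ds+\int_0^t\E_W[Gf_s]\,\mu(ds)
\end{equation}
for all $G\in\cC$. By Lemma \ref{approx}(c), (\ref{weak}) then holds for all
$G\in\cG$.

\begin{theorem}\label{duh}
The process
\[
Z_t=U_t\Big(\zeta+\int_0^tU_s^{-1}f_s\,\mu(ds)\Big)
\]
satisfies (\ref{forced}) at every time. If $Y$ satisfies (\ref{forced}) at almost
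every time, then, for almost every $t$, we have $Y_t=Z_t$ and
\begin{equation}\label{L1}
\|Y_t\|_1\le\|\zeta\|_1+\int_0^t\|f_s\|_1\,\mu(ds).
\end{equation}
\end{theorem}

\begin{proof}
The $U_t$ are isometries, so $Z$ obeys the bound (\ref{L1}) at every time. In
particular it is integrable. Two steps remain.

\medskip
\noindent{\bf Step 1.} We check (\ref{weak}) for $Z$. Let $G\in\cS$. By the
equation defining $T_s$, the path $s\mapsto G(T_s)$ is absolutely continuous,
with derivative $(a_sD_sG)(T_s)$. The path
$z_t=\zeta+\int_0^tU_s^{-1}f_s\,\mu(ds)$ has finite variation. Integrating by
parts,
\[
G(T_t)z_t=G\zeta+\int_0^t(a_sD_sG)(T_s)\,z_s\,ds
+\int_0^tG(T_s)\,U_s^{-1}f_s\,\mu(ds).
\]
Take expectations and apply (\ref{adj}) to each term. As $U_sz_s=Z_s$, the result
is (\ref{weak}).

\medskip
\noindent{\bf Step 2.} We prove uniqueness. Subtracting $Z$, we may assume that
$\zeta=0$ and $f=0$. Set $Y_0=0$, and let $I$ be the set of times at which $Y$
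satisfies (\ref{forced}). It has full measure and contains $0$. Fix $F\in\cS$ and
put
\[
\eta_t=U_t^{-1}Y_t,\qquad\varphi(t)=\E_W[F\eta_t].
\]
We show that $\varphi$ vanishes on $I$.

Let $s,t\in I$, in either order. By Step 1, the process
$R_r=Y_r-U_r\eta_s=U_r(\eta_r-\eta_s)$ satisfies an equation (\ref{forced}) with
$f=0$ at the times $s$ and $t$. Since $R_s=0$,
\[
\E_W[GR_t]=\int_s^t\E_W[a_rR_rD_rG]\,dr,\qquad G\in\cG .
\]
Lemma \ref{flow}(b) allows the choice $G=F(A_t)$. By (\ref{adj}), the left side
is then $\varphi(t)-\varphi(s)$. Hence, with $C$ depending only on $F$, $K$ and
$T$,
\begin{equation}\label{key}
|\varphi(t)-\varphi(s)|\le C\,\Big|\int_s^t\|\eta_r-\eta_s\|_1\,dr\Big|.
\end{equation}

Now let $\alpha<\beta$ belong to $I$, and let $\chi\in L^1(\Omega_W)$. Choose
$s\in I\cap[\alpha,\beta]$ at which $\|\eta_s-\chi\|_1$ is at most its average
over $[\alpha,\beta]$. Applying (\ref{key}) with $t=\alpha$ and with $t=\beta$,
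we obtain
\[
|\varphi(\beta)-\varphi(\alpha)|\le C\int_\alpha^\beta\|\eta_r-\eta_s\|_1\,dr
\le2C\int_\alpha^\beta\|\eta_r-\chi\|_1\,dr .
\]
Let $t\in I$ and sum over a partition of $[0,t]$ with points in $I$. Since
$\varphi(0)=0$,
\[
|\varphi(t)|\le2C\int_0^t\|\eta_r-\chi_r\|_1\,dr
\]
for every integrable step process $(\chi_r)$ whose break points lie in $I$. These
processes are dense in $L^1(\Omega_W\times[0,t])$, and $\eta$ belongs to that
space. So $\varphi(t)=0$. As $F\in\cS$ is arbitrary, $\eta_t=0$ and $Y_t=0$.
\end{proof}

\section{Existence and uniqueness for the main equation}

By a solution of (\ref{main}) we mean a measurable process whose paths have left
limits and which satisfies (\ref{main}) almost surely for each $t$. We can now
prove the theorem of \cite{LMV}.

\begin{theorem}\label{thm}
Under (H1), (H2), (H4) and (B), the process $X$ of (\ref{X}) is c\`adl\`ag, belongs
to $L^1(\Omega\times[0,T])$, solves (\ref{main}) and satisfies
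\begin{equation}\label{int}
\E\Big[\int_0^T\!\int_{\R_0}|v_{s-}(y)X_{s-}|\,dN(s,y)
+\int_0^T\!\int_{\R_0}g(y)|X_{s-}|\,\nu(dy)\,ds\Big]<\infty .
\end{equation}
Every solution in $L^1(\Omega\times[0,T])$ that satisfies (\ref{int}) is a
modification of $X$.
\end{theorem}

\begin{remark}
The proof does not use (H4), and the only property of $g$ that it needs is
$g\in L^1(\nu)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm}]
We treat existence and uniqueness in turn.

\medskip
\noindent{\bf Step 1.} Proposition \ref{cand} gives the regularity of the paths,
the integrability of $X$ and (\ref{int}). Freeze $\omega''$, and apply Theorem
\ref{duh} with $\zeta=X_0$ and $f_s=c_sX_{s-}$. Since $X_{s-}=U_s\xi_{s-}$, we
have $U_s^{-1}f_s=c_s(T_s)\xi_{s-}$. By (\ref{xi}), $Z_t=U_t\xi_t=X_t$. Thus $X$
satisfies (\ref{weak}) for all $t$ and all $G\in\cS$. Multiplying by
$H\in L^\infty(\Omega_N)$ and integrating in $\omega''$ gives (\ref{short}) in the
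sense of (\ref{dual}).

\medskip
\noindent{\bf Step 2.} Let $Y$ be the difference of two solutions as in the
statement. It solves (\ref{short}) with initial value $0$, and
$\E\int_0^T|c_sY_{s-}|\,\mu(ds)<\infty$ by (\ref{int}). The variable $H$ in
(\ref{dual}) is arbitrary. So, for each $t$ and each $G\in\cC$, relation
(\ref{weak}) holds for almost every $\omega''$, with $\zeta=0$ and
$f_s=c_sY_{s-}$. The set $\cC$ is countable. By Fubini's theorem, for almost every
$\omega''$ the process $Y$ satisfies (\ref{forced}) at almost every time. Freeze
such an $\omega''$ and put
\[
m(t)=\int_0^t\E_W|c_sY_{s-}|\,\mu(ds)<\infty .
\]
By (\ref{L1}), $\E_W|Y_t|\le m(t)$ for almost every $t$. Let $t\uparrow s$ along
such times. Fatou's lemma gives $\E_W|Y_{s-}|\le m(s-)$ for \emph{every}
$s\in(0,T]$, and in particular at the jump times. Therefore
\[
m(t)\le C\int_0^tm(s-)\,\mu(ds).
\]
Iterating, $m(t)\le m(T)\,(C\mu((0,t]))^n/n!$ for all $n$, so $m\equiv0$. It
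follows that $Y=0$ almost everywhere on $\Omega\times[0,T]$ and that both integrals
in (\ref{short}) vanish. Hence $Y_t=0$ almost surely for every $t$.
\end{proof}

\begin{remark}
We add two comments on the meaning of the equation.

(i) In \cite{LMV} the test functionals $G$ are built from Wiener integrals of
functions $h_j\in L^2([0,T])$, and $H\in L^2(\Omega_N)$. The process $X$ satisfies
(\ref{dual}) for these as well. Since $\E_W|X_s|\le C\Pi_T$, we may approximate the
$h_j$ by step functions in (\ref{weak}). We may then integrate against $H$,
because $\E\,\Pi_T^2=\exp\{T\int(2g+g^2)\,d\nu\}<\infty$.

(ii) If (H1) is not imposed at the atoms of $N$, then
$v_{\tau_i-}(y_i,A_{\tau_i,t})$ may be merely measurable in $t$, and pathwise left
limits need not exist. The theorem still holds, without the assertion on the
paths, if $Y_{s-}$ denotes the left limit in $P_W$-probability for frozen
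$\omega''$. Indeed, $r\mapsto L_r$ is continuous in $L^1(\Omega_W)$ by Proposition
\ref{cont} and Scheff\'e's lemma. So $r\mapsto U_rF$ is continuous in $L^1$ for
$F\in\cS$, and then for all $F\in L^1$, since the $U_r$ are isometries. As
$r\uparrow s$, $\xi_r$ tends boundedly to $\xi_{s-}$, and hence
$X_r\to U_s\xi_{s-}$ in $L^1(\Omega_W)$. This is all that Step 1 requires. The
reduction to (\ref{short}) and Fatou's lemma in Step 2 remain valid for limits in
probability.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{cont}]
Put $k^t(\theta,r)=\one_{\{r\le t\}}(D_\theta a_r)(A_{r,t})$ and
$q^t(\theta,r)=D_\theta u^t_r$. By Lemma \ref{flow}(b), $u^t$, $k^t$ and $q^t$ are
uniformly bounded. Formula (\ref{L}) reads
\begin{equation}\label{logL}
\log L_t=\int_0^Tu^t_r\,\delta W_r-\frac12|u^t|_2^2
-\int_0^T\!\int_r^Tk^t(\rho,r)\,q^t(r,\rho)\,d\rho\,dr .
\end{equation}
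Fix $s\le t$, and let $\Delta$ denote the value at $t$ minus the value at $s$. We
claim that
\begin{equation}\label{incr}
|\Delta u|_2^2+|\Delta k|_2^2+|\Delta q|_2^2\le C(t-s)\quad\text{a.s.}
\end{equation}

The bound for $\Delta u$ is Lemma \ref{flow}(a) with $r=0$.

The times $r\in(s,t]$ contribute at most $K^2T(t-s)$ to $|\Delta k|_2^2$. For
$r\le s$, apply Lemma \ref{approx}(b) to $\int_0^Te(\theta)D_\theta a_r\,d\theta$,
with $e$ in a countable dense subset of the unit ball of $L^2([0,T])$. The
transformations are absolutely continuous, so almost surely
\[
|\Delta k(\cdot,r)|_2^2\le\|\,|D^2a_r|_2\|_\infty^2\,|A_{r,t}-A_{r,s}|_{CM}^2
\le C\,\|\,|D^2a_r|_2\|_\infty^2\,(t-s).
\]
Integrating in $r$ gives the bound for $\Delta k$.

For $\Delta q$, relation (\ref{chain}) with $F=a_r$ says that
\[
q^t(\theta,r)=k^t(\theta,r)-\int_r^Tk^t(\rho,r)\,q^t(\theta,\rho)\,d\rho .
\]
Subtract the same relation at time $s$. As $k^t$ and $q^s$ are bounded,
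\[
|\Delta q(\cdot,r)|_2^2\le C|\Delta k(\cdot,r)|_2^2
+C\int_r^T|\Delta q(\cdot,\rho)|_2^2\,d\rho .
\]
Integrate over $r\in[x,T]$ and apply Gronwall's lemma in $x$. This yields
$|\Delta q|_2\le C|\Delta k|_2$, and (\ref{incr}) is proved.

By (\ref{incr}), the increments of the last two terms of (\ref{logL}) are at most
$C\sqrt{t-s}$. For the first term we use Meyer's inequality
\cite[Section 1.5]{Nu}: for $w\in L^2([0,T];\D_{1,2})$,
\[
\Big\|\int_0^Tw_r\,\delta W_r\Big\|_4\le C\big(\|\,|w|_2\|_4+\|\,|Dw|_2\|_4\big).
\]
We take $w=\Delta u$, for which $Dw=\Delta q$. Altogether,
$\E_W|\log L_t-\log L_s|^4\le C(t-s)^2$, and Kolmogorov's criterion gives a
continuous version of $\log L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} R. Buckdahn, Linear Skorohod stochastic differential equations,
\emph{Probab. Theory Related Fields} 90 (1991), 223--240.

\bibitem{B2} R. Buckdahn, Anticipative Girsanov transformations and Skorohod
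stochastic differential equations, \emph{Mem. Amer. Math. Soc.} 111 (1994),
no.~533.

\bibitem{ES} O. Enchev and D. W. Stroock, Rademacher's theorem for Wiener
functionals, \emph{Ann. Probab.} 21 (1993), 25--33.

\bibitem{JM} Y.-J. Jien and J. Ma, Stochastic differential equations driven by
fractional Brownian motions, \emph{Bernoulli} 15 (2009), 846--870.

\bibitem{LMV} J. A. Le\'on, D. M\'arquez-Carreras and J. Vives, Anticipating linear
stochastic differential equations driven by a L\'evy process, \emph{Electron. J.
Probab.} 17 (2012), no.~89, 1--26. Numbering refers to arXiv:1207.1692.

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed.,
Springer, 2006.

\bibitem{Pi} J. Picard, Transformations et \'equations anticipantes pour les
processus de Poisson, \emph{Ann. Math. Blaise Pascal} 3 (1996), 111--123.

\bibitem{Pv} N. Privault, Linear Skorohod stochastic differential equations on
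Poisson space, in \emph{Stochastic Analysis and Related Topics V}, Birkh\"auser,
1996.

\bibitem{Pr} P. Protter, \emph{Stochastic Integration and Differential Equations},
2nd ed., Springer, 2004.

\bibitem{SUV} J. L. Sol\'e, F. Utzet and J. Vives, Canonical L\'evy process and
Malliavin calculus, \emph{Stochastic Process. Appl.} 117 (2007), 165--187.

\end{thebibliography}

\end{document}
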